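\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{oldlem}[oldthm]{Lemma}
\newtheorem{olddef}[oldthm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\MN}{\mathfrak M}
\newcommand{\Om}{\Omega}
\newcommand{\ff}{\vec f}
\newcommand{\xx}{\vec x}
\newcommand{\yy}{\vec y}
\newcommand{\kk}{\vec k}
\newcommand{\pp}{\vec p}
\newcommand{\rr}{\vec r}
\newcommand{\ww}{\vec w}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

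\title[Endpoint estimates for multilinear rough singular integrals]
{Endpoint Weighted Estimates and Sparse Bounds for Multilinear Singular Integrals with Rough Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL_\Om$ be the $m$-linear homogeneous singular integral on $\R^n$ whose angular part $\Om\in L^q(\mathbb S^{mn-1})$, $1<q<\infty$, has mean zero. We determine all exponents $\rr$ for which $\LL_\Om$ has an $\rr$-sparse bound, and all $\rr$ for which it satisfies the weighted estimates of the multiple weight class $\mathrm A_{\pp,\rr}$. The answer is given by a closed polytope. Its interior was found by Cao, Du, and Yabuta, who left the boundary undecided. One vertex yields a pointwise and quantitative form of Park's theorem for $\mathrm A_{\pp/q'}$ weights. Other boundary points yield weighted weak type estimates at critical exponents. In particular, for bounded $\Om$ the weak type estimate holds with one input in $L^1$, which answers a question of Honz\'ik in every dimension.
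\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,n\ge1$ with $d:=mn\ge2$. Given $\Om\in L^1(\Sph)$ with mean zero, put $K(\yy):=\Om(\yy/|\yy|)|\yy|^{-d}$ for $\yy=(y_1,\dots,y_m)\in(\R^n)^m$. For $\ff=(f_1,\dots,f_m)$ with entries in $L^\infty_c(\R^n)$, the space of bounded functions with compact support, let
$$\LL_\Om^{\epsilon}\ff(x):=\int_{|\yy|>\epsilon}K(\yy)\prod_{j=1}^mf_j(x-y_j)\,d\yy,$$
$$\LL_\Om\ff:=\lim_{\epsilon\to0}\LL^\epsilon_\Om\ff,\qquad \LL^*_\Om\ff:=\sup_{\epsilon>0}|\LL^\epsilon_\Om\ff|.$$
For $m=1$ these are the rough singular integrals of Calder\'on and Zygmund \cite{CZ}, and the weak type $(1,1)$ of $\LL_\Om$ in all dimensions is due to Seeger \cite{Se}. For $m\ge2$ the unweighted theory was developed by Grafakos, He, and Honz\'ik \cite{GHH}, by the same authors with Park \cite{GHHP}, and by Dosidis and Slav\'ikov\'a \cite{DS}. Park \cite{P1} treated the maximal truncations. Throughout, $1/p=1/p_1+\dots+1/p_m$.

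\begin{oldthm}[\cite{CZ,DS,P1}]\label{thA}
Let $1<q\le\infty$ and $1<p_1,\dots,p_m<\infty$ satisfy
\begin{equation}\label{open}
\sum_{j\in J}\frac1{p_j}<\frac{|J|}{q'}+\frac1q\qquad\text{for all nonempty }J\subset\{1,\dots,m\}.
\end{equation}
Then $\|\LL_\Om^*\ff\|_{L^p}\lesssim\|\Om\|_{q}\prod_j\|f_j\|_{L^{p_j}}$.
\end{oldthm}

This is usually stated for smooth functions. It extends to $L^\infty_c$ by bounded approximation and Fatou's lemma, and it shows that the limit defining $\LL_\Om\ff$ exists almost everywhere. The strict inequalities in \eqref{open} are needed for the strong type estimate \cite{DS}.

We shall use the multiple weights of Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT}, in the generality of \cite{LMO,Ni}. Write $\av{f}_{r,E}:=(|E|^{-1}\int_E|f|^r)^{1/r}$, with the essential supremum when $r=\infty$.

\begin{olddef}[\cite{LMO,Ni}]\label{defB}
Let $\rr=(r_0,\dots,r_m)\in[1,\infty)^{m+1}$ and suppose that
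\begin{equation}\label{pr}
r_j\le p_j\le\infty\quad(1\le j\le m),\qquad p<r_0'.
\end{equation}
Let $0<w_j<\infty$ a.e., with $w_j=1$ if $p_j=\infty$, and let $v_{\ww}:=\prod_jw_j^{p/p_j}$. Put
$$\sigma_0:=v_{\ww}^{1/p},\quad \frac1{t_0}:=\frac1p-\frac1{r_0'},\qquad \sigma_j:=w_j^{-1/p_j},\quad\frac1{t_j}:=\frac1{r_j}-\frac1{p_j}\quad(j\ge1).$$
We write $\ww\in\mathrm A_{\pp,\rr}$ if $[\ww]_{\pp,\rr}:=\sup_Q\prod_{j=0}^m\av{\sigma_j}_{t_j,Q}<\infty$, where $Q$ ranges over all cubes.
\end{olddef}

The classes $\mathrm A_{\pp}$ and $\mathrm A_{\pp/q'}$ of \cite{LOPTT} correspond to $\rr=(1,\dots,1)$ and $\rr=(1,q',\dots,q')$. Park extended the linear results of Watson \cite{Wa} and Duoandikoetxea \cite{Du} as follows.

\begin{oldthm}[\cite{P2}]\label{thC}
Let $1<q\le\infty$, $1<p_j<\infty$, $p_j\ge q'$, and $\ww\in\mathrm A_{\pp/q'}$. Then
$\|\LL_\Om\ff\|_{L^p(v_{\ww})}\lesssim_{\ww}\|\Om\|_q\prod_j\|f_j\|_{L^{p_j}(w_j)}$.
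\end{oldthm}

He later proved the same estimate for $\LL^*_\Om$ \cite{P3}.

Another approach to such inequalities is sparse domination. We call a family $\mathcal S$ of cubes \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/(2\cdot3^n)$. The estimate in question is
\begin{equation}\label{sparse}
\Big|\int f_0\,\LL_\Om\ff\,\Big|\le C\|\Om\|_q\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}|Q|\prod_{j=0}^m\av{f_j}_{r_j,Q},
\end{equation}
with $C$ independent of $f_0,\dots,f_m\in L^\infty_c$ and of the mean zero function $\Om\in L^q(\Sph)$. For $m=1$, Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{CCDO} reached the exponents $1$ and $q'$, but with the larger norm of $L^{q,1}\log L$ in place of $\|\Om\|_q$. See also \cite{Le2,Wu}. Multilinear sparse bounds appear in \cite{Ba,GWX,DX}, and the optimal open range was recently found by Cao, Du, and Yabuta.

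To state their result, let $\mathcal J_n$ be the collection of nonempty subsets of $\{0,\dots,m\}$, with the full set excluded when $n=1$. Let $\mathcal R_q$ be the set of $\rr\in[1,\infty)^{m+1}$ such that
\begin{equation}\label{closed}
\sum_{j\in J}\frac1{r_j}\le\frac{|J|}{q'}+\frac1q\qquad\text{for all }J\in\mathcal J_n.
\end{equation}

\begin{oldthm}[\cite{CDY}]\label{thD}
Let $1<q\le\infty$, $1<r_0,\dots,r_m<\infty$, and $\sum_{j=0}^m1/r_j>1$. If every inequality in \eqref{closed} is strict, then \eqref{sparse} holds. If \eqref{sparse} holds, then $\rr\in\mathcal R_q$.
\end{oldthm}

The boundary cases are left undecided in \cite{CDY}. They include the point $(1,q',\dots,q')$, which corresponds to Theorem \ref{thC}. In this paper we settle all of them for finite $q$. Our weighted result is the following.

\begin{theorem}\label{main}
Let $1<q<\infty$, and let $\pp$ and $\rr$ satisfy \eqref{pr}. Let $\Om$ range over the mean zero functions in $L^q(\Sph)$, and $f_j$ over $L^\infty_c$.
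\begin{enumerate}
\item[(i)] If $\rr\in\mathcal R_q$, $\ww\in\mathrm A_{\pp,\rr}$, and $p_j>r_j$ for $1\le j\le m$, then
$$\|\LL_\Om\ff\|_{L^p(v_{\ww})}\lesssim[\ww]_{\pp,\rr}^{\max_{0\le j\le m}t_j/r_j}\,\|\Om\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)},$$
with a constant independent of $\ww$.
\item[(ii)] If $\rr\in\mathcal R_q$ and $\ww\in\mathrm A_{\pp,\rr}$, where $p_j=r_j$ is now allowed, then
\begin{equation}\label{weak}
\|\LL_\Om\ff\|_{L^{p,\infty}(v_{\ww})}\lesssim_{\ww}\|\Om\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
\item[(iii)] Conversely, if all $p_j$ are finite and \eqref{weak} holds for every $\ww\in\mathrm A_{\pp,\rr}$, then $\rr\in\mathcal R_q$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem \ref{thC}; see Section \ref{conseq}. The mere boundedness in (i) can also be derived from Theorem \ref{thD} and the reverse H\"older inequality. What is new in (i) is the explicit dependence on the weight at boundary points, although we do not claim that the power is optimal. Part (ii) reaches exponents at which the strong type estimate is false, and it is new even without weights.

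\begin{corollary}\label{cor}
Let $1\le p_1,\dots,p_m\le\infty$ with $p<\infty$, and let $\Om$ have mean zero.
\begin{enumerate}
\item[(i)] If $1<q<\infty$ and \eqref{open} holds with $\le$ in place of $<$, then
$$\|\LL_\Om\ff\|_{L^{p,\infty}}\lesssim\|\Om\|_q\prod_j\|f_j\|_{L^{p_j}}.$$
\item[(ii)] If exactly one $p_j$ equals $1$ and $\ww\in\mathrm A_{\pp}$, then
$$\|\LL_\Om\ff\|_{L^{p,\infty}(v_{\ww})}\lesssim_{\ww}\|\Om\|_\infty\prod_j\|f_j\|_{L^{p_j}(w_j)}.$$
\end{enumerate}
\end{corollary}

Honz\'ik \cite{Ho} showed that the unweighted estimate in (ii) may fail when two exponents equal $1$, and asked what happens when exactly one does. Cen \cite{Ce} proved the unweighted estimate for $n=1$, also for $\LL_\Om^*$, and records the case $n\ge2$ as open. Corollary \ref{cor}(ii) answers the question for all $n$, and with weights.

These results follow from two domination theorems.

\begin{theorem}\label{form}
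Let $1<q<\infty$ and $\rr\in[1,\infty)^{m+1}$. Then \eqref{sparse} holds if and only if $\rr\in\mathcal R_q$.
\end{theorem}

\begin{theorem}\label{pointwise}
Let $1<q<\infty$ and let $\Om\in L^q(\Sph)$ have mean zero. For $f_1,\dots,f_m\in L^\infty_c$ there is a sparse family $\mathcal S$ such that
$$\LL^*_\Om\ff\le C_{m,n,q}\|\Om\|_q\sum_{Q\in\mathcal S}\Big(\prod_{j=1}^m\av{f_j}_{q',Q}\Big)\chi_Q.$$
Consequently, Theorem \ref{main}\textup{(i)} holds for $\LL^*_\Om$ when $\rr=(1,q',\dots,q')$.
\end{theorem}

For $m=1$, Theorem \ref{form} replaces the space $L^{q,1}\log L$ of \cite{CCDO} by $L^q$. In the same case, Theorem \ref{pointwise} bounds the norm of $\LL^*_\Om$ on $L^p(w)$, $q'<p<\infty$, by $C\|\Om\|_q[w]_{A_{p/q'}}^{\max\{1,1/(p-q')\}}$.

\medskip

The proofs of Theorems \ref{thC} and \ref{thD} split the kernel into dyadic frequency pieces and sum estimates that decay with the frequency. That decay is obtained from some room in the exponents or in the weights, and on the boundary there is no such room. We therefore keep all frequencies above $N^2$ together, and we allow the point of evaluation to move by $1/N$ times the scale. Proposition \ref{key} shows that the resulting maximal operator has weak type norm $O(N^{-\delta})$ at the exponents $(q',\dots,q')$. This controls a nontangential maximal truncation, and Lerner's recursion \cite{Le1} then gives Theorem \ref{pointwise}. We apply this result to the transposes of $\LL_\Om$ and interpolate local estimates to obtain Theorem \ref{form}.

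Several ideas are taken from earlier work. That the frequency of a homogeneous kernel is almost orthogonal to the position is the basis of Seeger's microlocal argument \cite{Se}. Tensor product decompositions of the multiplier were used in \cite{GHH,BS}. Our local norms are modeled on those of \cite{CCDO}. The additional single-scale estimate available for $n=1$ was found in \cite{CDY}, and our counterexamples are weighted versions of the concentration examples in \cite{GHHP,CDY}.

Section \ref{prelim} collects auxiliary results. In Section \ref{secmain} we derive Theorem \ref{main} and Corollary \ref{cor} from the sparse bound. Theorems \ref{form} and \ref{pointwise} are proved in Section \ref{secsparse}, apart from Proposition \ref{key}, whose proof occupies Section \ref{seckey}.

\medskip
\noindent{\bf Notation.}
We write $\|\Om\|_q$ for the norm in $L^q(\Sph)$. Implicit constants may depend on $m$, $n$, and the exponents. Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length, and $3Q$ is the concentric dilate. The Hardy--Littlewood maximal operator is $\MM$, and $\MM_rf:=\MM(|f|^r)^{1/r}$. For a function $G$ on $\R^D$ and $\gamma\in\Z$ we put $G_\gamma:=2^{-\gamma D}G(2^{-\gamma}\cdot)$. For $G$ on $\R^d$ we put
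$$T[G]\ff(x):=\int G(\yy)\prod_{j=1}^mf_j(x-y_j)\,d\yy.$$
We fix a smooth radial $\beta\ge0$ on $\R^d$, supported in $\{1/2\le|\yy|\le2\}$, with $\sum_{\gamma\in\Z}\beta(2^{-\gamma}\yy)=1$ for $\yy\ne0$. We set $H:=\beta K$, so that $K=\sum_\gamma H_\gamma$. From now on $1<q<\infty$ unless stated otherwise.

\section{Preliminaries}\label{prelim}

\subsection{Maximal inequalities}
Let $\Om\in L^q(\Sph)$, not necessarily of mean zero, and let $\vec s=(s_1,\dots,s_m)$. We call $(\Om,\vec s\,)$ \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(H1)] $s_1=\dots=s_m=q'$.
\item[(H2)] $n=1$, and for some index $a$ we have $1\le s_a<q'$, $s_j=q'$ for $j\ne a$, and $K=0$ outside a cone $\{|y_a|\ge c|\yy|\}$ with $c>0$.
\end{enumerate}
In case (H2), constants may depend on $c$. We put $1/s:=\sum_j1/s_j$. By H\"older's inequality for weak spaces,
\begin{equation}\label{weakholder}
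\Big\|\prod_j\MM_{s_j}f_j\Big\|_{L^{s,\infty}}\lesssim\prod_j\|f_j\|_{L^{s_j}}.
\end{equation}

\begin{lemma}\label{size}
Let $(\Om,\vec s\,)$ be admissible. For $R>0$ and $x_1,\dots,x_m\in\R^n$,
\begin{equation}\label{size1}
\int_{R/2\le|\yy|\le2R}|K(\yy)|\prod_j|f_j(x_j-y_j)|\,d\yy\lesssim\|\Om\|_q\prod_j\av{f_j}_{s_j,B(x_j,2R)}.
\end{equation}
If $\nu$ is a complex measure on $\R^d$ and $|h|\le2^\gamma$, then
\begin{equation}\label{size2}
\big|T[(H*\nu)_\gamma]\ff(x+h)\big|\lesssim\|\Om\|_q\prod_j\MM_{s_j}f_j(x)\int(1+|\vec z|)^d\,d|\nu|(\vec z).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. In case (H1), \eqref{size1} is H\"older's inequality. In case (H2) only $c/2\le|y_a|\le2$ contributes. The radial projection of the hyperplanes $\{y_a=\pm1\}$ to the sphere has Jacobian $|\yy|^{-m}\ge|\yy|^{-mq}$, so the $L^q$ norm of $K$ on these hyperplanes is at most $\|\Om\|_q$. By homogeneity the norm is $O(\|\Om\|_q)$ on every hyperplane $\{y_a=\mathrm{const}\}$ that contributes. H\"older's inequality in the variables $(y_j)_{j\ne a}$ now gives \eqref{size1} with $s_a=1$, and hence with every $s_a\ge1$.

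For \eqref{size2}, apply \eqref{size1} with $R=2^\gamma$ and $x_j=x+h-2^\gamma z_j$. Each average on the right is $O((1+|\vec z|)^n\MM_{s_j}f_j(x))$. Then integrate with respect to $|\nu|$.
\end{proof}

Let $\omega(x):=(1+|x|^2)^{-n}$ on $\R^n$. We need a localized form of Bessel's inequality.

\begin{lemma}\label{bessel}
Let $\psi_i\in C_c^\infty(\R^n)$ satisfy $\sum_i|\partial^\alpha\psi_i|^2\le A\,2^{2\gamma|\alpha|}$ for $|\alpha|\le n$. Then
$$\sum_i\omega_\gamma*|\psi_i(D)f|^2(x)\lesssim A\,\omega_\gamma*|f|^2(x)\lesssim A\,\MM_2f(x)^2.$$
\end{lemma}

\begin{proof}
The second inequality is standard. For the first, we may take $\gamma=0$ and $x=0$. The dual of $L^2(\omega)$ is $L^2(\omega^{-1})$, which the Fourier transform identifies with the Sobolev space $W^{n,2}$. The dual inequality is therefore $\|\sum_i\overline{\psi_i}g_i\|_{W^{n,2}}^2\lesssim A\sum_i\|g_i\|_{W^{n,2}}^2$. This follows from the Leibniz rule and the Cauchy--Schwarz inequality in $i$.
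\end{proof}

We shall also use that
\begin{equation}\label{kolm}
\Big\|\sum_ig_i\Big\|_{L^{1,\infty}}^u\lesssim_u\sum_i\|g_i\|_{L^{1,\infty}}^u,\qquad0<u<1.
\end{equation}
This follows from Kolmogorov's equivalence $\|g\|_{L^{1,\infty}}^u\sim_u\sup_{0<|E|<\infty}|E|^{u-1}\int_E|g|^u$.

\subsection{Multiple weight classes}
Let $\ww\in\mathrm A_{\pp,\rr}$. Since $\sigma_0\cdots\sigma_m=1$, Jensen's inequality applied to the factors with index different from $j$ gives
$\av{\sigma_j}_{t_j,Q}\le[\ww]_{\pp,\rr}\exp(|Q|^{-1}\int_Q\log\sigma_j)$.
Thus $\sigma_j^{t_j}\in A_\infty$ whenever $t_j<\infty$. For such $j$, the reverse H\"older inequality provides $\varepsilon>0$ with
\begin{equation}\label{rh}
\av{\sigma_j}_{t_j+\varepsilon,Q}\lesssim_{\ww}\exp\Big(\frac1{|Q|}\int_Q\log\sigma_j\Big)\qquad\text{for all cubes }Q.
\end{equation}

We quote two known results. As usual, $u\in RH_b$ means that $\av{u}_{b,Q}\lesssim\av{u}_{1,Q}$ for all cubes $Q$.

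\begin{oldlem}[{\cite[Section 4]{Ni}}]\label{lemE}
Let $T$ be $m$-linear, or nonnegative and $m$-sublinear. Suppose that
$|\int f_0\,T\ff\,|\le\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\prod_{j=0}^m\av{f_j}_{r_j,Q}$
for all $f_j\in L_c^\infty$, the supremum being over sparse families. If \eqref{pr} holds with $p_j>r_j$ for all $j\ge1$, then
$$\|T\ff\|_{L^p(v_{\ww})}\lesssim[\ww]_{\pp,\rr}^{\max_{0\le j\le m}t_j/r_j}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.$$
\end{oldlem}

\begin{oldlem}[{\cite[Theorem 4.9]{AM}}]\label{lemF}
Let $1<b\le\infty$, and consider a family of pairs $(F,G)$ of nonnegative functions with $F\in L^\infty_c$. Suppose that $\int Fu\lesssim\int Gu$ for all pairs and all $u\in A_\infty\cap RH_{b'}$, with a constant controlled by the characteristics of $u$. Then $\int F^{\tilde p}v\lesssim_{v}\int G^{\tilde p}v$ for all pairs, all $0<\tilde p<b$, and all $v\in A_\infty\cap RH_{(b/\tilde p)'}$.
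\end{oldlem}

Lemma \ref{lemF} is the limited range extrapolation theorem, with the lower endpoint chosen small depending on $\tilde p$ and $v$.

\subsection{Complex interpolation for maximal operators}
Results of the following kind are well known; see \cite{GM}. We include a proof of the form we need.

\begin{lemma}\label{interp}
Let $\mathfrak B=\sup_i|B_i|$, where $\{B_i\}$ is a countable family of multilinear operators on simple functions. For $\iota=0,1$, suppose that $\mathfrak B$ maps $\prod_jL^{u_j^\iota}$ to $L^{u^\iota,\infty}(\R^n)$ with bound $A_\iota$, where all exponents lie in $(0,\infty)$. Let $0<\alpha<1$ and
$$\frac1{u_j}=\frac{1-\alpha}{u_j^0}+\frac\alpha{u_j^1},\qquad\frac1u=\frac{1-\alpha}{u^0}+\frac\alpha{u^1}.$$
Then $\|\mathfrak B\vec g\|_{L^{u,\infty}}\le e^{1/u}A_0^{1-\alpha}A_1^\alpha\prod_j\|g_j\|_{L^{u_j}}$ for simple functions $g_j$.
\end{lemma}

\begin{proof}
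Assume $\|g_j\|_{L^{u_j}}=1$, and put
\begin{equation}\label{family}
g_{j,z}:=\operatorname{sgn}(g_j)\,|g_j|^{u_j((1-z)/u_j^0+z/u_j^1)}.
\end{equation}
Each $B_i\vec g_z(x)$ is a finite sum of exponentials in $z$, bounded on the strip $0\le\operatorname{Re}z\le1$. Let $\nu$ be the harmonic measure of the strip at $\alpha$. It gives mass $1-\alpha$ to the line $\operatorname{Re}z=0$ and mass $\alpha$ to the line $\operatorname{Re}z=1$. Applying subharmonicity to each $\log|B_i\vec g_z(x)|$, we get
$$\log\mathfrak B\vec g(x)\le\int\log\mathfrak B\vec g_z(x)\,d\nu(z).$$
Let $E\subset\{\mathfrak B\vec g>\lambda\}$ with $0<|E|<\infty$. If $\operatorname{Re}z=\iota$, the decreasing rearrangement of $\mathfrak B\vec g_z$ is at most $A_\iota t^{-1/u^\iota}$. Hence the mean of $\log\mathfrak B\vec g_z$ over $E$ is at most $\log(A_\iota|E|^{-1/u^\iota})+1/u^\iota$, and the mean of its positive part is bounded uniformly in $z$. Fubini's theorem gives $\log\lambda\le\log(A_0^{1-\alpha}A_1^\alpha|E|^{-1/u})+1/u$, which is the assertion.
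\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section we assume that \eqref{sparse} holds for all $\rr\in\mathcal R_q$. That fact is proved independently in Sections \ref{secsparse} and \ref{seckey}. Part (i) is then immediate from Lemma \ref{lemE}.

\subsection{The weak type estimate}\label{weaksec}
We show that \eqref{sparse} implies \eqref{weak}. Constants may depend on $\ww$ here. Let $\|\Om\|_q=1$ and $v:=v_{\ww}$, and put
$$\mathbf M(x):=\sup_{Q\ni x}\prod_{j=1}^m\av{f_j}_{r_j,Q}.$$
We have $t_0/p=(r_0'/p)'$. By \eqref{rh} with $j=0$, there is $\tilde p\in(p,r_0')$ such that $v\in A_\infty\cap RH_{(r_0'/\tilde p)'}$. Since $t_0\ge p$, H\"older's inequality gives
$$v(Q)^{1/p}\prod_{j=1}^m\av{f_j}_{r_j,Q}\le[\ww]_{\pp,\rr}\prod_{j=1}^m\|f_j\chi_Q\|_{L^{p_j}(w_j)}.$$
The weight $v$ is doubling. Thus the Vitali covering lemma and H\"older's inequality for sums yield
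\begin{equation}\label{Mweak}
\|\mathbf M\|_{L^{p,\infty}(v)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}

Let $\lambda>0$, $G:=\min\{\mathbf M,\lambda\}$, and $u\in A_\infty\cap RH_{r_0}$. Apply \eqref{sparse} to any $f_0\in L^\infty_c$ with $|f_0|\le u\chi_{\{\mathbf M\le\lambda\}}$. Only cubes that meet $\{\mathbf M\le\lambda\}$ contribute, and for these
$$\prod_{j=1}^m\av{f_j}_{r_j,Q}\le\inf_QG,\qquad|Q|\av{f_0}_{r_0,Q}\lesssim_u u(Q)\lesssim_u u(E_Q).$$
Hence $\int Fu\lesssim_u\int Gu$ for every $F\in L^\infty_c$ with $0\le F\le|\LL_\Om\ff|\chi_{\{\mathbf M\le\lambda\}}$. Lemma \ref{lemF} with $b=r_0'$, monotone convergence, and Chebyshev's inequality give
$$\lambda^{\tilde p}\,v(\{|\LL_\Om\ff|>\lambda\})\lesssim\lambda^{\tilde p}\,v(\{\mathbf M>\lambda\})+\int G^{\tilde p}v\lesssim\lambda^{\tilde p-p}\|\mathbf M\|_{L^{p,\infty}(v)}^p.$$
Together with \eqref{Mweak}, this proves (ii).

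\subsection{Necessity}\label{necessity}
Fix $J\in\mathcal J_n$. We may assume $|J|\ge2$, since \eqref{closed} is trivial for singletons. If $n\ge2$, put $c_j:=(10j,0,\dots,0)$ for $0\le j\le m$. If $n=1$, put $c_j:=0$ for $j\in J$ and $c_j:=10$ for $j\notin J$. In both cases each $j\in J$ has an index $\pi(j)$ with $c_{\pi(j)}\ne c_j$; for $n=1$ this uses that $J$ is a proper subset. Let $x^{(n)}$ denote the last coordinate of $x\in\R^n$.

For $j\in J$, let $\nu_j$ be $(n-1)$-dimensional measure on $B(c_j,1)\cap\{x^{(n)}=0\}$. When $n=1$ this is a point mass. Fix $0<\alpha<1$, and put $u_j:=(\MM\nu_j)^{\alpha/t_j}$ for $j\in J$ and $u_j:=1$ otherwise. By the Coifman--Rochberg theorem \cite{CR}, $(\MM\nu_j)^\alpha\in A_1$. Therefore $\av{u_j}_{t_j,Q}\lesssim\operatorname{ess\,inf}_Qu_j$. Define
$$\sigma_i:=u_i\prod_{j\in J:\,\pi(j)=i}u_j^{-1},\qquad0\le i\le m.$$
Then $\sigma_0\cdots\sigma_m=1$ and
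$$\prod_{i=0}^m\av{\sigma_i}_{t_i,Q}\le\prod_{j\in J}\frac{\av{u_j}_{t_j,Q}}{\operatorname{ess\,inf}_Qu_j}\lesssim1.$$
So $w_j:=\sigma_j^{-p_j}$, $1\le j\le m$, defines $\ww\in\mathrm A_{\pp,\rr}$ with $v_{\ww}^{1/p}=\sigma_0$.

For small $\delta>0$, let $F_j:=B(c_j,1)\cap\{|x^{(n)}|<\delta\}$ if $j\in J$, and $F_j:=B(c_j,1)$ if $j\notin J$. On $F_j$ we have $\sigma_j\gtrsim\delta^{-\alpha/t_j}$ in the first case and $\sigma_j\gtrsim1$ in the second. On the open set
$$Y:=\{(x_0-x_1,\dots,x_0-x_m):x_j\in F_j\text{ for }0\le j\le m\}$$
we have $|\yy|\sim1$. The differences $x_i^{(n)}-x_j^{(n)}$ with $i,j\in J$ give $|J|-1$ independent linear functions of $\yy$ that are $O(\delta)$ on $Y$. Hence the radial projection $\Sigma$ of $Y$ to $\Sph$ has measure $O(\delta^{|J|-1})$. If $c_i\ne c_j$, the linear function $(x_i-x_j)\cdot(c_i-c_j)$ of $\yy$ is positive on $Y$, so $\Sigma\cap(-\Sigma)=\emptyset$.

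Take $\Om:=\chi_\Sigma-\chi_{-\Sigma}$. Then $\LL_\Om(\chi_{F_1},\dots,\chi_{F_m})\gtrsim\prod_{j\ge1}|F_j|$ on $F_0$. With $1/p_0:=1-1/p$, the estimate \eqref{weak} gives
$$\prod_{j=0}^m\Big(|F_j|^{1-1/p_j}\inf_{F_j}\sigma_j\Big)\lesssim\delta^{(|J|-1)/q}.$$
The weights do not depend on $\delta$. Letting $\delta\to0$, we obtain
$$\sum_{j\in J}\Big(1-\frac1{p_j}-\frac\alpha{t_j}\Big)\ge\frac{|J|-1}q.$$
Since $1/p_j+1/t_j=1/r_j$ for $0\le j\le m$, letting $\alpha\to1$ gives \eqref{closed}. This proves (iii).

The necessity in Theorem \ref{form} follows as well. Indeed, if $\rr\notin\mathcal R_q$, then $\sum_{j=0}^m1/r_j>1$, so \eqref{pr} holds with $p_j=r_j$ for $j\ge1$. By Section \ref{weaksec}, \eqref{sparse} would contradict (iii).

\subsection{Consequences}\label{conseq}
We parametrize $\rr$ by $\theta=(\theta_0,\dots,\theta_m)$, where
\begin{equation}\label{theta}
\frac1{r_j}=\frac1{q'}+\frac{\theta_j}q.
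\end{equation}
Then \eqref{closed} says that $\sum_{j\in J}\theta_j\le1$ for all $J\in\mathcal J_n$.

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), take $\theta_j:=q(1/p_j-1/q')_+$ for $j\ge1$. By hypothesis $\theta_0:=1-\sum_{j\ge1}\theta_j\ge0$, so $\rr\in\mathcal R_q$. Moreover $r_j\le p_j$ and $1/r_0'=\sum_{j\ge1}(1/p_j-1/q')_+<1/p$. Now apply \eqref{weak} with $w_j=1$.

For (ii), say $p_1=1$, and take $\rr=(q',1,q',\dots,q')\in\mathcal R_q$. For large $q$, \eqref{pr} holds and $t_1=\infty$. As $q\to\infty$, we have $t_0\to p$ and $t_j\to p_j'<\infty$ for $j\ge2$. By \eqref{rh} for the class $\mathrm A_{\pp}$, it follows that $\ww\in\mathrm A_{\pp,\rr}$ for large $q$. So \eqref{weak} applies.
\end{proof}

To recover Theorem \ref{thC} for $q<\infty$, take $\theta=(1-m\varepsilon,\varepsilon,\dots,\varepsilon)$ with small $\varepsilon>0$. Then $r_j<q'\le p_j$ for $j\ge1$. Compared with $\varepsilon=0$, the exponents $t_1,\dots,t_m$ decrease and $t_0$ increases slightly. Thus \eqref{rh} shows that a given $\ww\in\mathrm A_{\pp/q'}$ lies in $\mathrm A_{\pp,\rr}$, and part (i) applies. The case $q=\infty$ reduces to large finite $q$, again by \eqref{rh}.

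\section{Proofs of Theorems \ref{form} and \ref{pointwise}}\label{secsparse}

Define a Schwartz function $\Phi$ on $\R^d$ by $\widehat\Phi:=1-\sum_{\mu\ge1}\beta(2^{-\mu}\cdot)$. For $N\in\{1,2,4,\dots\}$, let $\Phi^N:=N^{2d}\Phi(N^2\cdot)$ and $H^N:=H-H*\Phi^N$. Thus
$$\widehat{H^N}(\xi)=\widehat H(\xi)\sum_{\mu:\,2^\mu>N^2}\beta(2^{-\mu}\xi).$$
Consider the maximal operator
$$\MN_N\ff(x):=\sup_{\gamma\in\Z}\ \sup_{|h|\le2^\gamma/N}\big|T[H^N_\gamma]\ff(x+h)\big|.$$
By \eqref{size2} and \eqref{weakholder}, every admissible pair satisfies
\begin{equation}\label{trivial}
\|\MN_N\ff\|_{L^{s,\infty}}\lesssim\|\Om\|_q\prod_j\|f_j\|_{L^{s_j}}
\end{equation}
uniformly in $N$. Our key estimate is that this bound decays in $N$.

\begin{proposition}\label{key}
Let $(\Om,\vec s\,)$ be admissible, with all $s_j>1$. There is $\delta>0$, depending only on $q$ and $\vec s$, such that
$$\|\MN_N\ff\|_{L^{s,\infty}}\lesssim N^{-\delta}\|\Om\|_q\prod_j\|f_j\|_{L^{s_j}}.$$
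\end{proposition}

We postpone the proof to Section \ref{seckey}. In the rest of this section $\Om$ has mean zero.

\subsection{A nontangential maximal truncation}
Let
$$\NN\ff(x):=\sup_{\epsilon>0}\ \sup_{|h|\le2\sqrt n\,\epsilon}|\LL_\Om^\epsilon\ff(x+h)|.$$
Each $\LL^\epsilon_\Om\ff$ is continuous, because it is the restriction to the diagonal of a convolution of an $L^q$ function with an $L^{q'}$ function. So $\NN\ff$ is lower semicontinuous.

\begin{lemma}\label{nontan}
If $(\Om,\vec s\,)$ is admissible and all $s_j>1$, then
$$\|\NN\ff\|_{L^{s,\infty}}\lesssim\|\Om\|_q\prod_j\|f_j\|_{L^{s_j}}.$$
\end{lemma}

\begin{proof}
Fix $x$, $\epsilon$, and $h$ as in the definition, and let $A:=\|\Om\|_q\prod_j\MM_{s_j}f_j(x)$. Choose $\gamma_0\in\Z$ with $2^{\gamma_0-1}<2\sqrt n\,\epsilon\le2^{\gamma_0}$. By \eqref{size1}, $\LL^\epsilon_\Om\ff$ differs from $\sum_{\gamma\ge\gamma_0}T[H_\gamma]\ff$ by $O(A)$, both at $x$ and at $x+h$.

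For $\gamma=\gamma_0+i$ with $i\ge0$, take $N:=2^{\lfloor i/4\rfloor}$ and split $H=H^N+H*\Phi^N$. Note that $|h|\le2^{\gamma-i}\le2^\gamma/N$. Applying \eqref{size2} to the first order derivatives of $\Phi^N$, we see that the gradient of $T[(H*\Phi^N)_\gamma]\ff$ is $O(2^{-\gamma}N^2A)$ on $B(x,2^\gamma)$. Therefore
$$\big|T[H_\gamma]\ff(x+h)-T[H_\gamma]\ff(x)\big|\lesssim\MN_N\ff(x)+2^{-i/2}A.$$
Summing over $i$, we obtain
$$\NN\ff\lesssim\LL_\Om^*\ff+\|\Om\|_q\prod_j\MM_{s_j}f_j+\sum_N\MN_N\ff.$$
The exponents $\vec s$ satisfy \eqref{open}, because $\sum_{j\in J}1/s_j<(|J|-1)/q'+1$. So Theorem \ref{thA} controls the first term, and \eqref{weakholder} controls the second. For the third, use Proposition \ref{key} and the inclusion
$$\Big\{\sum_N\MN_N\ff>C_\delta\lambda\Big\}\subset\bigcup_N\big\{\MN_N\ff>N^{-\delta/2}\lambda\big\},\qquad C_\delta:=\sum_NN^{-\delta/2}.$$
\end{proof}

\subsection{Proof of Theorem \ref{pointwise}}
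Write $\LL^{\epsilon,R}:=\LL_\Om^\epsilon-\LL_\Om^R$ if $\epsilon<R$, and $\LL^{\epsilon,R}:=0$ otherwise. On a cube $Q$, the function $\LL^{\epsilon,\ell(Q)}\ff$ depends only on the functions $f_j\chi_{3Q}$. We run Lerner's recursion \cite{Le1} and keep track of the truncation parameter.

\begin{lemma}\label{local}
Let $(\Om,\vec s\,)$ be admissible with all $s_j>1$, and let $f_1,\dots,f_m\in L^\infty_c$ vanish outside $3Q_0$. There is a family $\mathcal F$ of dyadic subcubes of $Q_0$, with disjoint sets $E_P\subset P$ satisfying $|E_P|\ge|P|/2$, such that for all $x\in Q_0$ and $\epsilon>0$,
$$|\LL_\Om^\epsilon\ff(x)|\lesssim\|\Om\|_q\sum_{\substack{P\in\mathcal F\\ \ell(P)>\epsilon\text{ or }P=Q_0}}\Big(\prod_j\av{f_j}_{s_j,3P}\Big)\chi_P(x).$$
\end{lemma}

\begin{proof}
Given a cube $Q$, put $g_j:=f_j\chi_{3Q}$ and $\lambda_Q:=C_0\|\Om\|_q\prod_j\av{f_j}_{s_j,3Q}$. By Lemma \ref{nontan}, we can fix $C_0$ so that the open set $E:=\{\NN\vec g>\lambda_Q\}$ has measure at most $|Q|/2$. Call the maximal dyadic subcubes of $Q$ contained in $E$ the successors of $Q$. They partition $E\cap Q$.

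For $x\in Q$ and $R<\ell(Q)$ we have $\LL^{R,\ell(Q)}\ff(x)=\LL_\Om^R\vec g(x)-\LL_\Om^{\ell(Q)}\vec g(x)$. This has modulus at most $2\lambda_Q$ if $x\notin E$. The same bound holds if $x$ lies in a successor $P$ and $R\ge\ell(P)$, because the dyadic parent of $P$ contains a point outside $E$, and that point is within distance $2\sqrt n\,\ell(P)$ of $x$. Hence
$$|\LL^{\epsilon,\ell(Q)}\ff|\chi_Q\le2\lambda_Q\chi_Q+\sum_{P\text{ successor of }Q}|\LL^{\epsilon,\ell(P)}\ff|\chi_P.$$
Let $\mathcal F$ consist of $Q_0$ and all its iterated successors, and let $E_P$ be $P$ minus its successors. The left side above vanishes when $\ell(Q)\le\epsilon$. So finitely many iterations give the required bound for $\LL^{\epsilon,\ell(Q_0)}\ff$.

By the support assumption, the remaining part of $\LL^\epsilon_\Om\ff(x)$ involves only $\ell(Q_0)<|\yy|\le2\sqrt d\,\ell(Q_0)$. It is $O(\lambda_{Q_0})$ by \eqref{size1}.
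\end{proof}

To prove Theorem \ref{pointwise}, take a cube $Q$ containing the supports of all $f_j$. For each $i\ge0$, tile $3^{i+1}Q\setminus3^iQ$ by cubes congruent to $3^iQ$. Together with $Q$, this gives a partition of $\R^n$ into cubes $Q_0$ with $Q\subset3Q_0$. Apply Lemma \ref{local} in case (H1) to each of them, and let $\mathcal S$ consist of all the resulting cubes $3P$. This family is sparse and gives the pointwise bound. The last assertion of the theorem follows from Lemma \ref{lemE}. \qed

\subsection{A local estimate with variable truncation}
We next formulate an estimate that can be interpolated. Put $\eta:=1/(4mn)$. Consider a cube $Q$, an $\eta$-Lipschitz function $\tau:\R^n\to(0,\ell(Q)]$, and a measurable function $\rho$ with $\tau/3\le\rho\le\tau$. Define
$$\|f\|_{r,\tau}:=\sup_{x\in\R^n}\ \sup_{R\ge\tau(x)}\av{f}_{r,B(x,R)}.$$
Let $\rr$ and $\theta$ be related by \eqref{theta}. Let $\mathcal C(\Om,\theta)$ be the least constant such that
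\begin{equation}\label{test}
\Big|\int f_0(x)\,\LL_\Om^{\rho(x)}\ff(x)\,dx\Big|\le\mathcal C(\Om,\theta)\,|Q|\prod_{j=0}^m\|f_j\|_{r_j,\tau}
\end{equation}
for all such $Q,\tau,\rho$ and all bounded $f_0,\dots,f_m$ vanishing outside $3Q$. The underlying multiple integral converges absolutely, since $\rho$ is bounded below on $3Q$.

\begin{lemma}\label{testing}
If $\rr\in\mathcal R_q$, then $\mathcal C(\Om,\theta)\lesssim\|\Om\|_q$.
\end{lemma}

\begin{proof}
\emph{Step 1: convexity.}
The quantity $\mathcal C(\Om,\theta)$ is subadditive in $\Om$. By H\"older's inequality it is nondecreasing in each $\theta_j$. It is also logarithmically convex in $\theta$. To see this, let $\theta=(1-\alpha)\theta^0+\alpha\theta^1$ and normalize $\|f_j\|_{r_j,\tau}=1$. Form $f_{j,z}$ as in \eqref{family}, with the exponents $r_j,r_j^0,r_j^1$. Then $\|f_{j,z}\|_{r_j^\iota,\tau}=1$ when $\operatorname{Re}z=\iota\in\{0,1\}$. The integral in \eqref{test}, evaluated at these functions, is bounded and continuous on the closed strip and analytic inside. The three lines lemma gives $\mathcal C(\Om,\theta)\le\mathcal C(\Om,\theta^0)^{1-\alpha}\mathcal C(\Om,\theta^1)^\alpha$.

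\smallskip
\emph{Step 2: transposes.}
For $\xx=(x_0,\dots,x_m)$ and $0\le i\le m$, write
$$K(x_0-x_1,\dots,x_0-x_m)=K^{(i)}\big((x_i-x_j)_{j\ne i}\big).$$
Here $K^{(i)}=K\circ L_i$, where $L_i$ is a linear map of determinant $\pm1$. So $K^{(i)}$ is homogeneous of degree $-d$, and its angular part satisfies $\|\Om^{(i)}\|_q\sim\|\Om\|_q$. Moreover $\Om^{(i)}$ has mean zero. Indeed, the cancellation of $\Om$ gives
$$(\log R)\int_{\Sph}\Om^{(i)}=\int_{1<|L_i^{-1}\yy|<R}K(\yy)\,d\yy=O(1)\qquad\text{as }R\to\infty.$$

We claim that $\mathcal C(\Om,\theta)\lesssim\|\Om\|_q$ whenever, for some $i$,
\begin{equation}\label{vertex}
r_i=1,\qquad r_j>1\ \ (j\ne i),\qquad\big(\Om^{(i)},(r_j)_{j\ne i}\big)\text{ is admissible}.
\end{equation}
Normalize $\|f_j\|_{r_j,\tau}=1$ for all $j$. Since $\tau\le\ell(Q)$, this implies $\|f_i\|_{L^1}\lesssim|Q|$. Put $|\xx|_i:=(\sum_j|x_i-x_j|^2)^{1/2}$. Then
$$\frac{|\xx|_i}{2m}\le|\xx|_0\le2m|\xx|_i,\qquad|\tau(x_0)-\tau(x_i)|\le\frac{|\xx|_i}{4m}.$$
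Compare the two conditions $|\xx|_0>\rho(x_0)$ and $|\xx|_i>\tau(x_i)$. Both hold if $|\xx|_i>4m\tau(x_i)$, since then $\rho(x_0)\le\tau(x_0)<|\xx|_i/(2m)$. Both fail if $|\xx|_i\le\tau(x_i)/(12m)$, since then $|\xx|_0\le\tau(x_i)/6\le\rho(x_0)$.

On the remaining region $|\xx|_i\sim\tau(x_i)$, we fix $x_i$ and apply \eqref{size1} to $K^{(i)}$. It follows that, up to an error $O(\|\Om\|_q\|f_i\|_{L^1})$, the integral in \eqref{test} equals
$$\int f_i(x)\,\LL_{\Om^{(i)}}^{\tau(x)}\big((f_j)_{j\ne i}\big)(x)\,dx.$$
Apply Lemma \ref{local} to $\Om^{(i)}$ with $Q_0=3Q$. Since $\tau<\ell(Q_0)$, the last integral is bounded by a constant times
$$\|\Om\|_q\sum_P|P|\av{f_i}_{1,P}\prod_{j\ne i}\av{f_j}_{r_j,3P},$$
where the sum is over those $P\in\mathcal F$ that contain a point $x$ with $\tau(x)<\ell(P)$. For such $P$ we have $3P\subset B(x,3\sqrt n\,\ell(P))$, so all the averages are $O(1)$. As $\sum_{P\in\mathcal F}|P|\le2|Q_0|$, the claim follows.

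Let $e_0,\dots,e_m$ be the standard basis of $\R^{m+1}$. Case (H1) of the claim gives $\mathcal C(\Om,e_i)\lesssim\|\Om\|_q$ for every $i$.

\smallskip
\emph{Step 3: an additional vertex when $n=1$.}
Here $m\ge2$. We show that $\mathcal C(\Om,e_*)\lesssim\|\Om\|_q$ for $e_*:=(1/m,\dots,1/m)$. Put $y_0:=0$. For $A\subset\{0,\dots,m\}$ with $1\le|A|\le(m+1)/2$, let
$$\Gamma_A:=\{\yy\in\mathbb S^{m-1}:|y_a-y_b|>m^{-2}\text{ for all }a\in A,\ b\notin A\}.$$
These open sets cover the sphere, because the largest gap between consecutive points among $y_0,\dots,y_m$ is at least $m^{-3/2}$. They all contain the direction of $(1,2,\dots,m)$. Choose a measurable partition of the sphere into sets $\Sigma_A\subset\Gamma_A$, and a bounded function $\Om_*$ of integral $1$ supported in $\bigcap_A\Gamma_A$. Put
$$\Om_A:=\Om\chi_{\Sigma_A}-\Om_*\int_{\Sigma_A}\Om.$$
Then $\Om=\sum_A\Om_A$. Each $\Om_A$ has mean zero, vanishes outside $\Gamma_A$, and satisfies $\|\Om_A\|_q\lesssim\|\Om\|_q$.

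Fix $A$, and note that $|A|/m<1$. Let $a\in A$ and $b\notin A$. The kernel of $\Om_A$ vanishes unless $|x_b-x_a|\gtrsim|\xx|_b$. Hence $\Om_A$ and $\theta=e_b+(|A|/m)e_a$ satisfy \eqref{vertex} with $i=b$, in case (H2). The average of these points over all pairs $(a,b)$ has coordinates $1/m$ on $A$, and $1/(m+1-|A|)\ge1/m$ off $A$. By Step 1, $\mathcal C(\Om_A,e_*)\lesssim\|\Om\|_q$. Now sum over $A$.

\smallskip
\emph{Step 4: conclusion.}
Every nonempty subset of a member of $\mathcal J_n$ belongs to $\mathcal J_n$. So replacing each $\theta_j$ by its positive part preserves \eqref{closed}, and by monotonicity we may assume that all $\theta_j\ge0$.

If $n\ge2$, then $\sum_j\theta_j\le1$, so $\theta$ is dominated coordinatewise by a convex combination of $e_0,\dots,e_m$. If $n=1$, let $\theta_i$ be the smallest coordinate and write
$$\theta=m\theta_i\,e_*+\sum_{j\ne i}(\theta_j-\theta_i)e_j.$$
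The coefficients are nonnegative, and their sum is $\sum_{j\ne i}\theta_j\le1$. So $\theta$ is dominated by a convex combination of $e_*,e_0,\dots,e_m$. In both cases Steps 1--3 finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{form}}
Necessity was shown in Section \ref{necessity}. Let $\rr\in\mathcal R_q$. For a cube $Q$, put $g_0:=f_0\chi_Q$ and $g_j:=f_j\chi_{3Q}$ for $j\ge1$. Fix $C_1$ so large that the open set
$$E:=\bigcup_{j=0}^m\big\{\MM_{r_j}g_j>C_1\av{f_j}_{r_j,3Q}\big\}$$
has measure at most $|Q|/2$. Let $\tau_0(x):=\eta\operatorname{dist}(x,\R^n\setminus E)$. Every cube congruent to $Q$ meets $\R^n\setminus E$, so $\tau_0\le\ell(Q)$.

This time, let the successors of $Q$ be the maximal dyadic subcubes $P$ with $\ell(P)\le\inf_P\tau_0$. They partition $E\cap Q$. The parent of a successor $P$ contains a point where $\tau_0<2\ell(P)$. Hence $\ell(P)\le\tau_0\le3\ell(P)$ on $P$.

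Fix $\epsilon>0$ and put $I(Q):=\int_Qf_0\,\LL^{\epsilon,\ell(Q)}\ff$. Suppose that $\ell(Q)>\epsilon$, and let $\tau:=\max\{\epsilon,\tau_0\}$. Let $\rho:=\max\{\epsilon,\ell(P)\}$ on each successor $P$, and $\rho:=\tau$ elsewhere. Then $\tau/3\le\rho\le\tau$, and $\rho=\epsilon$ on $Q\setminus E$. Consequently
$$I(Q)-\sum_PI(P)=\int g_0(x)\,\LL_\Om^{\rho(x)}\vec g(x)\,dx-\int g_0\,\LL_\Om^{\ell(Q)}\vec g.$$
If $R\ge\tau(x)$, then $B(x,2R/\eta)$ meets $\R^n\setminus E$. Therefore $\|g_j\|_{r_j,\tau}\lesssim\av{f_j}_{r_j,3Q}$. The same bound holds with the larger constant function $\ell(Q)$ in place of $\tau$. Two applications of Lemma \ref{testing} give
$$|I(Q)|\le C\|\Om\|_q|Q|\prod_{j=0}^m\av{f_j}_{r_j,3Q}+\sum_P|I(P)|.$$

Start from a cube $Q_0$ that contains the supports of $f_0,\dots,f_m$ and is so large that $I(Q_0)=\int f_0\,\LL_\Om^\epsilon\ff$ for all $\epsilon$. Since $I(P)=0$ when $\ell(P)\le\epsilon$, the iteration ends after finitely many generations. The triples of $Q_0$ and of its iterated successors form a sparse family, which does not depend on $\epsilon$. This proves \eqref{sparse} for $\LL_\Om^\epsilon$, uniformly in $\epsilon$. Finally, $\LL_\Om^*\ff\in L^2$ by Theorem \ref{thA} with $p_j=2m$, so we may let $\epsilon\to0$ by dominated convergence. \qed

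\section{Proof of Proposition \ref{key}}\label{seckey}

By \eqref{trivial} we may assume $N\ge4\sqrt d$. Until Section \ref{last} we take $q=s_1=\dots=s_m=2$ and $\|\Om\|_2=1$. We may also assume that no $f_j$ vanishes almost everywhere. The index $\mu$ always ranges over the integers with $2^\mu>N^2$.

\subsection{Decomposition of the kernel}
Choose a real function $\varphi\in C_c^\infty((-2/3,2/3)^n)$ with $\sum_{k\in\Z^n}\varphi(\cdot-k)^2=1$. For $l\in\Z$ and $k\in\Z^n$, let $P_{l,k}$ be the Fourier multiplier on $\R^n$ with symbol $\varphi(2^{-l}N\,\cdot-k)$. For $\kk=(k_1,\dots,k_m)\in(\Z^n)^m$, define $H^{\mu,\kk}$ by
$$\widehat{H^{\mu,\kk}}:=\psi_{\mu,\kk}\,\widehat H,\qquad\psi_{\mu,\kk}(\xi):=\beta(2^{-\mu}\xi)\prod_{j=1}^m\varphi(2^{-\mu}N\xi_j-k_j).$$
This vanishes unless $N/4\le|\kk|\le3N$, and we consider only such $\kk$. Then
\begin{equation}\label{decomp}
T[H_\gamma^N]\ff=\sum_{\mu,\kk}T[H_\gamma^{\mu,\kk}]\big(P_{\mu-\gamma,k_1}f_1,\dots,P_{\mu-\gamma,k_m}f_m\big).
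\end{equation}
The series converges absolutely and uniformly, because $\widehat{H_\gamma}(\xi)\prod_j\widehat{f_j}(\xi_j)$ is integrable.

If $0<|k|\le3N$, the symbol of $P_{l,k}$ is supported where $1/3\le2^{-l}N|\xi|\le4N$. So each point lies in $O(\log N)$ of these supports. Put
$$F_{j,l}:=\sum_{0<|k|\le3N}|P_{l,k}f_j|^2.$$
Plancherel's theorem gives
\begin{equation}\label{b1}
\sum_{l\in\Z}\|F_{j,l}\|_{L^1}\lesssim(\log N)\|f_j\|_{L^2}^2.
\end{equation}
Since $2^{-(\mu-\gamma)}N\le2^\gamma$, Lemma \ref{bessel} gives
\begin{align}
\sum_{k\in\Z^n}\omega_\gamma*|P_{\mu-\gamma,k}f_j|^2&\lesssim(\MM_2f_j)^2\qquad\text{for each }\mu,\label{b2}\\
\sum_\mu\omega_\gamma*F_{j,\mu-\gamma}&\lesssim(\log N)(\MM_2f_j)^2.\label{b3}
\end{align}

The homogeneity of $K$ forces $H^{\mu,\kk}$ to concentrate within distance $1/N$ of the hyperplane orthogonal to $\kk$. The precise statement is as follows.

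\begin{lemma}\label{slab}
Define $a_{\mu,\kk}\ge0$ by
$$a_{\mu,\kk}^2:=\int|H^{\mu,\kk}(\yy)|^2\big(1+|\kk\cdot\yy|^2\big)\prod_{j=1}^m\omega(y_j)^{-1}\,d\yy.$$
Then $\sum_{\mu,\kk}a_{\mu,\kk}^2\lesssim1$, uniformly in $N$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_{\mu,\kk}$. Since $\prod_j\omega(y_j)^{-1}\le(1+|\yy|^2)^d$, Plancherel's theorem gives
$$a_{\mu,\kk}\lesssim\|\psi\widehat H\|_{W^{d,2}}+\|\kk\cdot\nabla(\psi\widehat H)\|_{W^{d,2}}.$$
As $2^\mu>N^2$, we have $|\partial^\alpha\psi|\lesssim_\alpha(2^{-\mu}N)^{|\alpha|}\le N^{-|\alpha|}$. So $\psi$ and $\kk\cdot\nabla\psi$ are uniformly bounded, as are their derivatives of each fixed order. Next, write
$$\kk\cdot\nabla\widehat H=2^{-\mu}N\,\xi\cdot\nabla\widehat H+(\kk-2^{-\mu}N\xi)\cdot\nabla\widehat H.$$
Here $2^{-\mu}N\le1$, and the vector $\kk-2^{-\mu}N\xi$ is bounded, with all its derivatives, on the support of $\psi$. Thus
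$$a_{\mu,\kk}^2\lesssim\sum_{|\alpha|\le d+1}\int_{\operatorname{supp}\psi_{\mu,\kk}}\Big(|\partial^\alpha\widehat H|^2+|\partial^\alpha(\xi\cdot\nabla\widehat H)|^2\Big)d\xi.$$
The supports have bounded overlap. It therefore suffices to bound $\widehat H$ and $\xi\cdot\nabla\widehat H$ in $W^{d+1,2}$.

By homogeneity, $\widehat H(t\xi)$ is the Fourier transform of $\beta(\yy/t)K(\yy)$. Differentiating at $t=1$, we find that $\xi\cdot\nabla\widehat H$ is the Fourier transform of $-(\yy\cdot\nabla\beta)K$. This function and $H$ are supported in $\{|\yy|\le2\}$ and have $L^2$ norm $O(1)$. This gives the required bounds.
\end{proof}

We split \eqref{decomp} according to the nonempty set $S=\{j:k_j\ne0\}$. For fixed $S$, let $V^\gamma$ be the corresponding part of the sum, and let
$$U^\gamma(x):=\sup_{|h|\le2^\gamma/N}|V^\gamma(x+h)|.$$
After relabeling, either $S=\{1\}$ or $S\supset\{1,2\}$. Put $\Pi:=\prod_{j\ge2}\MM_2f_j$, with $\Pi=1$ if $m=1$. In both cases we shall find a function $G$ such that
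\begin{equation}\label{goal}
\sup_\gamma U^\gamma\lesssim G\,\Pi,\qquad\|G\|_{L^{2,\infty}}\lesssim N^{-1/4}(\log N)\|f_1\|_{L^2}.
\end{equation}

\subsection{The case when $S=\{1\}$}
Now $\kk=(k,0,\dots,0)$ with $N/4\le|k|\le3N$. Put
$$W^k(y):=\frac{\omega(y)}{1+|k\cdot y|^2},\qquad G^k:=\sum_{l\in\Z}|P_{l,k}f_1|^2.$$
A translation by at most $1/N$ changes $W^k$ and $\omega$ by a bounded factor. We apply the Cauchy--Schwarz inequality jointly in $(\mu,k,\yy)$, followed by Lemma \ref{slab} and \eqref{b2}. This gives
\begin{align*}
U^\gamma(x)^2&\lesssim\sum_{\mu,k}\big(W^k_\gamma*|P_{\mu-\gamma,k}f_1|^2\big)(x)\prod_{j\ge2}\big(\omega_\gamma*|P_{\mu-\gamma,0}f_j|^2\big)(x)\\
&\lesssim\Pi(x)^2\sum_kW_\gamma^k*G^k(x).
\end{align*}
We therefore define $G:=(\sum_k\sup_\gamma W^k_\gamma*G^k)^{1/2}$.

For integers $b,c\ge0$, let $D(b,c):=\{y\in\R^n:|y|\le2^b,\ |k\cdot y|\le2^c\}$. Then
$$W^k\lesssim\sum_{b,c\ge0}2^{-2nb-2c}\chi_{D(b,c)},\qquad|D(b,c)|\lesssim2^{(n-1)b+c}N^{-1}.$$
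Each $D(b,c)$ is the unit ball of a norm. By the Vitali covering lemma for that norm, the centered maximal average over its dilates is of weak type $(1,1)$, with a constant depending only on $n$. By \eqref{kolm},
$$\Big\|\sup_\gamma W_\gamma^k*G^k\Big\|_{L^{1,\infty}}\lesssim N^{-1}\|G^k\|_{L^1}.$$
There are $O(N^n)$ values of $k$. Using \eqref{kolm} with $1/u=1+1/(2n)$, H\"older's inequality, and \eqref{b1}, we obtain
$$\|G\|_{L^{2,\infty}}^2\lesssim N^{1/2}N^{-1}\sum_k\|G^k\|_{L^1}\lesssim N^{-1/2}(\log N)\|f_1\|_{L^2}^2.$$
This proves \eqref{goal} in the first case.

\subsection{The case when $S\supset\{1,2\}$}
Here we first obtain a gain for each single term. The presence of two nonzero frequencies will then allow us to sum over the scales in $\ell^2$.

\begin{lemma}\label{single}
Let $Q$ be a cube of side length $1$, let $x_*\in Q$, and let $g_j\in L^2(\R^n)$. Then
$$\int_Q\sup_{|h|\le1/N}\big|T[H^{\mu,\kk}]\vec g(x+h)\big|^2dx\lesssim N^{-1/2}a_{\mu,\kk}^2\prod_{j=1}^m\omega*|g_j|^2(x_*).$$
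\end{lemma}

\begin{proof}
We may assume that $x_*=0$ and $\int|g_j|^2\omega=1$ for all $j$. For $x\in Q$ and $|h|\le1/N$, we have $\omega(x+h-z)\sim\omega(z)$ uniformly in $z$. Choose $i$ with $|k_i|\ge N/(4\sqrt m)$. Partition $\R^n$ into the slabs
$$Z_\nu:=\{z:\nu\le k_i\cdot z<\nu+1\},\qquad\nu\in\Z,$$
each of width $O(1/N)$. Let $Z$ be the union of those slabs for which $\int_{Z_\nu}|g_i|^2\omega>N^{-1/2}$. There are at most $N^{1/2}$ of them. Write $T[H^{\mu,\kk}]\vec g=T'+T''$, where $g_i$ is replaced by $g_i\chi_{\R^n\setminus Z}$ in $T'$ and by $g_i\chi_Z$ in $T''$.

By the Cauchy--Schwarz inequality,
$$|T'(x+h)|^2\lesssim a_{\mu,\kk}^2\int_{z_i\notin Z}\frac{\prod_j|g_j(z_j)|^2\omega(z_j)}{1+|\sum_jk_j\cdot(x+h-z_j)|^2}\,d\vec z.$$
Fix all variables except $z_i$. On $Z_\nu$ the denominator is comparable to $1+|\nu-t|^2$, for a real number $t$ independent of $\nu$. Summing over the slabs outside $Z$, and then integrating in the other variables, we get $|T'(x+h)|^2\lesssim N^{-1/2}a_{\mu,\kk}^2$.

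Let $Z^*$ be the closed $1/N$-neighborhood of $Z$. We use the Cauchy--Schwarz inequality again, this time keeping the support restriction with the kernel:
$$\sup_{|h|\le1/N}|T''(x+h)|^2\lesssim\int|H^{\mu,\kk}(\yy)|^2\chi_{Z^*}(x-y_i)\prod_j\omega(y_j)^{-1}\,d\yy.$$
The set $Z^*$ is a union of at most $N^{1/2}$ slabs of width $O(1/N)$. Hence $|Q\cap(y_i+Z^*)|\lesssim N^{-1/2}$ for every $y_i$. Integration over $x\in Q$ completes the proof.
\end{proof}

Put $a_\mu:=(\sum_{\kk}a_{\mu,\kk}^2)^{1/2}$. Let $Q$ be a dyadic cube of side length $2^\gamma$, and let $x\in Q$. We apply Minkowski's inequality and the rescaled form of Lemma \ref{single}. The Cauchy--Schwarz inequality in $\kk$ and \eqref{b2} then give
\begin{align*}
\av{U^\gamma}_{2,Q}&\lesssim N^{-1/4}\sum_\mu\sum_{\kk:\,k_1,k_2\ne0}a_{\mu,\kk}\prod_{j=1}^m\big(\omega_\gamma*|P_{\mu-\gamma,k_j}f_j|^2(x)\big)^{1/2}\\
&\lesssim N^{-1/4}\Big(\prod_{j\ge3}\MM_2f_j(x)\Big)\sum_\mu a_\mu\prod_{j=1}^2\big(\omega_\gamma*F_{j,\mu-\gamma}(x)\big)^{1/2}.
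\end{align*}
By the Cauchy--Schwarz inequality in $\mu$, and by \eqref{b3} for $j=2$,
$$\av{U^\gamma}_{2,Q}^2\lesssim N^{-1/2}(\log N)\,\Pi(x)^2\sum_\mu a_\mu^2\,\omega_\gamma*F_{1,\mu-\gamma}(x).$$
The last sum changes by at most a bounded factor as $x$ varies in $Q$. We may thus replace it by its mean over $Q$, and then replace $\Pi(x)$ by $\inf_Q\Pi$. Hence
$$\int_Q\Big(\frac{U^\gamma}{\Pi}\Big)^2\lesssim N^{-1/2}(\log N)\sum_\mu a_\mu^2\int_Q\omega_\gamma*F_{1,\mu-\gamma}.$$
Define $G:=\Pi^{-1}(\sum_\gamma(U^\gamma)^2)^{1/2}$. Summing over $Q$ and $\gamma$, and using Lemma \ref{slab} and \eqref{b1}, we conclude that
$$\|G\|_{L^2}^2\lesssim N^{-1/2}(\log N)\sum_\mu a_\mu^2\sum_\gamma\|F_{1,\mu-\gamma}\|_{L^1}\lesssim N^{-1/2}(\log N)^2\|f_1\|_{L^2}^2.$$
This proves \eqref{goal} in the second case.

\subsection{Completion of the proof}\label{last}
We sum \eqref{goal} over the finitely many sets $S$ and use H\"older's inequality for weak spaces. This yields
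\begin{equation}\label{L2}
\|\MN_N\ff\|_{L^{2/m,\infty}}\lesssim N^{-1/5}\|\Om\|_2\prod_j\|f_j\|_{L^2}.
\end{equation}
No cancellation of $\Om$ was used in \eqref{trivial} or \eqref{L2}. By continuity, the supremum in $h$ may be restricted to a countable set. So $\MN_N$ is the supremum of the moduli of countably many operators that are $(m+1)$-linear in $(\Om,f_1,\dots,f_m)$, and Lemma \ref{interp} applies to it. Estimates for simple functions extend to general functions by approximation and \eqref{trivial}.

In case (H1) with $q\ne2$, choose $1<\tilde q<\infty$ and $0<\alpha<1$ with $1/q=(1-\alpha)/2+\alpha/\tilde q$. Interpolate between \eqref{L2} and the estimate \eqref{trivial} for $\Om\in L^{\tilde q}$ and $s_j=\tilde q'$. This proves the proposition with $\delta=(1-\alpha)/5$.

In case (H2), keep $\Om$ fixed. Interpolate between the estimate just proved, in which $s_a=q'$, and \eqref{trivial} with $s_a=1$. This gives a positive $\delta$ for every $1<s_a<q'$. \qed

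\end{document}
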